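\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Nested Search in Hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of the theorem of \citet{zhang} that an index policy solves the nested search problem. Once each search cost is replaced by a suitable random charge with the same mean, every move of the index policy is either free or best in hindsight. Under these charges the policy is therefore optimal at every realization. The proof needs neither induction over subtrees nor dynamic programming. It also yields the discrete choice formulation and extends to a market with infinitely many firms.
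\end{abstract}

\section{Introduction}

\citet{zhang} extends the search problem of \citet{weitzman} to a tree. An agent pays to inspect nodes, parents before children, and may claim one prize at a terminal node. Information arrives in stages, and prizes with common ancestors may be correlated. Theorem 1 of that paper says that it is optimal always to choose the option with the highest index. Its proof takes five lemmas and three inductions over the tree. I reprove one of those lemmas and replace the other four by a two-paragraph argument that involves no probability.

The idea is as follows. The equation that defines a node's index expresses its cost as the mean of a random charge. Imagine an agent who pays these charges and knows every realization in advance. What an option is worth to him is at most its index, and it equals the index whenever the charge is positive. So a node with the highest index is either free or the best option he has. He loses nothing by following the index policy, although that policy makes no use of his foresight.

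\paragraph{Results} Theorem \ref{opt} is Zhang's theorem, under the same assumptions and with arbitrary tie-breaking. Its proof has two steps. Paying charges instead of costs changes no policy's expected payoff (Lemma \ref{fair}), and under the charges the index policy is best at every realization (Lemma \ref{hindsight}). No outside result on search or bandits is used. I then deduce which prize is claimed (Corollary \ref{choice}) and treat the infinite tree of Zhang's pricing application (Proposition \ref{infinite}).

\paragraph{Literature review} Three lines of earlier work bear on the proof.

\medskip
\noindent\textit{Capped values}

Replacing costs by charges is the amortization of \citet{kww}, in the spirit of \citet{weber}. The associated discrete choice formulation also appears in \citet{armstrong} and \citet{cdk}. \citet{bw} define capped values recursively for boxes with several stages, and \citet{zhang} does so for trees. Lemma \ref{fair} comes from this line of work and is Lemma 12 of \citet{zhang}. Bounding the value by that of a clairvoyant who pays mean-zero penalties is the information relaxation method of \citet{bss}.

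\medskip
\noindent\textit{Verification of the value function}

Following \citet{whittle}, one can guess the value function and verify it. \citet{sd} bound the optimum by a submartingale built from the best current capped value. \citet{st} verify the Bellman equation for independent Markov chains. The closest argument to mine is that of \citet[Theorem 1]{vu}, who verify it for independent arms with bounded observations and no branching. The quantity tracked in Lemma \ref{hindsight} is the one whose conditional expectation these papers use, and \citet{vu} already compute its one-step change at each realization. My contribution is to add up the changes over the whole search before taking any expectation. This removes the dynamic program, and branching then requires no extra work.

\medskip
\noindent\textit{Branching bandits and interchange arguments}

Index theorems for branching problems are proved by \citet{weiss} and \citet{ko}, and by \citet{bfll} for independent boxes ordered by a tree. \citet{tsitsiklis} gives a short inductive proof for finite state spaces; see also \citet{sethuraman}. Deducing Theorem \ref{opt} from such results requires embedding the model and matching their indexes with Zhang's. \citet{choi} proves Weitzman's single-stage rule by comparing pairwise regrets.

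\paragraph{Outline} Section \ref{s2} recalls the model and Section \ref{s3} proves the theorem. Section \ref{s4} gives two applications, Section \ref{s5} compares proofs, and Section \ref{s6} concludes. The Appendix proves the lemmas and the results of Section \ref{s4}.

\section{Model}\label{s2}

The model is that of \citet{zhang}, in lighter notation.

\subsection{Tree structure}

Fix a finite tree with root $R$. By a \emph{node} I mean a vertex other than $R$. Node $u$ carries a random variable $X_u$ and a constant cost $c_u\ge0$. Write $\cA_u$ for the nodes strictly above $u$, and $\cD_u$ for $u$ together with the nodes below it. Terminal nodes are called \emph{boxes}. Box $b$ holds a real prize $v_b$, a measurable function of $(X_{\cA_b},X_b)$.

\begin{assumption}\label{ind}
For every node $u$, the variable $X_u$ and the family $(X_w)_{w\notin\cD_u}$ are conditionally independent given $X_{\cA_u}$.
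\end{assumption}

\subsection{Search}

Inspecting $u$ costs $c_u$ and reveals $X_u$. It is allowed once all of $\cA_u$ has been inspected. The agent may stop at any time, and he then receives the best of the inspected prizes and an outside option of $0$.

It is convenient to draw stopping into the tree. Give each box $b$ a single child, an \emph{exit} worth $v_b$, and give the root one more child, an exit worth $0$. Exits do not count as nodes, and an \emph{option} is a node or an exit. The \emph{menu} is the set of options currently available. It starts as the set of children of $R$, and inspecting $u$ replaces $u$ on the menu by its children.

\subsection{Policy}

At each step a policy inspects a node on the menu or ends the search by taking a most valuable exit on the menu. Its choice is a measurable function of past observations and a random seed $\xi$ independent of $(X_u)_u$. Let $\cS$ be the set of nodes it inspects, $\I_u$ the indicator of $u\in\cS$, and $V\ge0$ the worth of the exit it takes. Its expected payoff is
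\[
\E\Bigl[V-\sum_{u\in\cS}c_u\Bigr].
\]

\section{Optimal policy}\label{s3}

\subsection{Index policy}

The following is Definition 1 of \citet{zhang}.

\begin{definition}\label{cap}
The \emph{index} $\sigma_e$ and the \emph{capped value} $\kappa_e$ of an exit $e$ both equal its worth. If $u$ is a node or the root, let $m_u$ be the highest capped value among its children. The index $\sigma_u$ of a node $u$ is the function of $X_{\cA_u}$ that solves
\begin{equation}\label{index}
\E\bigl[(m_u-\sigma_u)^+\,\big|\,X_{\cA_u}\bigr]=c_u,
\end{equation}
and its capped value is $\kappa_u=\min\{\sigma_u,m_u\}$.
\end{definition}

As in \citet{zhang}, the definition presupposes that \eqref{index} has a solution. I need no further regularity.\footnote{Positive costs and integrable prizes guarantee a unique solution. If $m_u$ is integrable, then almost surely $s\mapsto\E[(m_u-s)^+\mid X_{\cA_u}]$ decreases continuously from $\infty$ to $0$, strictly while positive, so it equals $c_u$ at exactly one point. Then $\kappa_u=m_u-(m_u-\sigma_u)^+$ is integrable, and the recursion continues upward.} The agent knows the index of every option on the menu, although he generally does not know its capped value.

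\begin{definition}
An \emph{index policy} is a policy that always chooses an option with the highest index on the menu.
\end{definition}

Zhang's policy is the one that breaks ties in favor of stopping, and otherwise at random.

\begin{theorem}[\citealp{zhang}]\label{opt}
Under Assumption \ref{ind}, every index policy is optimal, and its expected payoff is $\E[m_R]$.
\end{theorem}

\subsection{Optimality of the index policy}

Define the \emph{charge} of node $u$ by
\[
\gamma_u=(m_u-\sigma_u)^+=m_u-\kappa_u.
\]
The first lemma says that charges and costs agree on average.

\begin{lemma}\label{fair}
For every policy and every node $u$, $\E[\I_u\gamma_u]=\E[\I_u c_u]$.
\end{lemma}

This holds because the agent decides whether to inspect $u$ before seeing anything in its subtree. The second lemma is deterministic.

\begin{lemma}\label{hindsight}
For every policy and at every realization,
\[
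V-\sum_{u\in\cS}\gamma_u\le m_R,
\]
with equality for every index policy.
\end{lemma}

For intuition, read $\kappa_u=m_u-\gamma_u$ as ``pay the charge, then go to the best child.'' Thus $\kappa_u$ is the most that a clairvoyant can net by claiming a prize through $u$, and $m_R$ is the most he can net overall. The index policy nets as much, because it pays a positive charge, or stops, only at an option with the highest capped value on the menu.

By Lemma \ref{fair}, summed over the nodes, and then Lemma \ref{hindsight}, every policy satisfies
\begin{equation}\label{main}
\E\Bigl[V-\sum_{u\in\cS}c_u\Bigr]=\E\Bigl[V-\sum_{u\in\cS}\gamma_u\Bigr]\le\E[m_R],
\end{equation}
with equality for every index policy. The expectations are well defined because $V$, $m_R$ and $\gamma_u$ are nonnegative and $\E[\gamma_u]=c_u<\infty$. Theorem \ref{opt} follows.

\section{Application: discrete choice and large markets}\label{s4}

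Zhang's pricing analysis uses two further facts. Neither is needed for Theorem \ref{opt}, and both follow from the same argument.

\subsection{Discrete choice}

Demand can be computed from capped values without tracing the search.

\begin{corollary}\label{choice}
Under an index policy, the path from the root to the exit taken moves at every step to a child with the highest capped value.
\end{corollary}

\subsection{Infinitely many firms}

Under monopolistic competition the root has infinitely many children, one for each firm. \citet{zhang} states in a footnote, without proof, that the results carry over. The next proposition proves optimality in such a market. A search that never ends has payoff $-\infty$.

\begin{proposition}\label{infinite}
Suppose the root has child nodes $1,2,\dots$, whose subtrees are independent copies of one finite tree that satisfies Assumption \ref{ind} and has positive costs and bounded prizes. Then every index policy stops almost surely and is optimal, and its expected payoff is $\max\{\sigma_1,0\}$.
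\end{proposition}

\section{Discussion}\label{s5}

\subsection{Comparison with earlier proofs}

\citet{zhang} first proves, by induction over subtrees, an upper bound that depends on the policy (Lemma 1 there). It then remains to show that the index policy attains the bound (Lemma 2) and maximizes it (Lemma 3). These steps require working out where the search ends. That takes an induction showing that the agent claims a prize below any inspected node with a positive charge, and another giving a max--min formula over paths (Lemma 13). The proof here never asks where the search ends. Its bound is the same for all policies, and attainment is checked one move at a time. The location of the claimed prize comes afterwards, as a corollary.

The verification proofs of \citet{st} and \citet{vu} set up a Markov decision process. They define a candidate value at every state from the law of all future observations, check the Bellman equation, and appeal to dynamic programming. On a tree, this route also needs the joint law of the unexplored subtrees after each adaptive history. None of these steps occurs here. Probability enters through one conditional expectation per node, and the variables conditioned on do not depend on the policy or the history.

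\subsection{Extensions}

The proofs of both lemmas apply unchanged to three variations of the finite model. First, $c_u$ may be a nonnegative integrable function of $X_{\cA_u}$. Second, any node $u$ may have an exit among its children, with worth determined by $(X_{\cA_u},X_u)$, like the collectable stages of \citet{vu}. Third, inspecting $u$ may release only a nonempty subset of its children, determined by $(X_{\cA_u},X_u)$, with $m_u$ the maximum over that subset. The last variation allows random trees of bounded size.

\section{Conclusion}\label{s6}

The optimality of the index policy in nested search rests on two facts. Charges equal costs on average, and an option with the highest index is either a free inspection or an option with the highest capped value. Only the first uses the independence assumption, and the second holds whatever the shape of the tree.

\appendix
\section*{Appendix}

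\noindent\textbf{Proof of Lemma \ref{fair}:} Let $Y=(X_w)_{w\notin\cD_u}$. The charge $\gamma_u$ is a nonnegative function of the variables in $\cA_u\cup\cD_u$. Compute $\E[\gamma_u\mid Y]$ by integrating out the variables in $\cD_u$ one at a time, children before parents. When $X_w$ is integrated out, the variables below it are already gone. By Assumption \ref{ind}, its law given the remaining variables then depends only on those in $\cA_w\subseteq\cA_u\cup\cD_u$. No variable outside $\cA_u\cup\cD_u$ is ever introduced, so the result is a function of $X_{\cA_u}$. Hence $\E[\gamma_u\mid Y]=\E[\gamma_u\mid X_{\cA_u}]=c_u$, by \eqref{index}.

A policy observes nothing in $\cD_u$ until it inspects $u$, so $\I_u$ is a function of $(Y,\xi)$. Since $\xi$ is independent of $(X_w)_w$,
\[
\E[\I_u\gamma_u]=\E\bigl[\I_u\,\E[\gamma_u\mid Y,\xi]\bigr]=\E[\I_u c_u].\tag*{\qedsymbol}
\]

\bigskip

\noindent\textbf{Proof of Lemma \ref{hindsight}:} Let $M$ be the highest capped value on the current menu. Initially $M=m_R$. Inspecting $u$ replaces it by its children, whose highest capped value is $\kappa_u+\gamma_u$. The effect on $M$ is that of raising the single entry $\kappa_u$ by $\gamma_u\ge0$. So $M$ rises by at most $\gamma_u$, and by exactly $\gamma_u$ if $\gamma_u=0$ or $\kappa_u=M$. When the search ends, $V$ is the capped value of an exit on the menu, and therefore
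\[
V\le M\le m_R+\sum_{u\in\cS}\gamma_u.
\]

Now let $u$ be an option chosen by an index policy. If $u$ is an exit, or a node with $\gamma_u>0$, then
\[
\kappa_u=\sigma_u\ge\sigma_w\ge\kappa_w\qquad\text{for every $w$ on the menu},
\]
so $\kappa_u=M$. Thus every inspection raises $M$ by exactly its charge, and $V=M$ at the end. \qed

\bigskip

\noindent\textbf{Proof of Corollary \ref{choice}:} Let $R=u_0,u_1,\dots,u_k$ be the path, so that $\kappa_{u_k}=V$ and $u_1,\dots,u_{k-1}\in\cS$. Then
\[
\sum_{j=1}^{k}\bigl(m_{u_{j-1}}-\kappa_{u_j}\bigr)=m_R+\sum_{j=1}^{k-1}\gamma_{u_j}-V\le m_R+\sum_{u\in\cS}\gamma_u-V=0,
\]
where the last equality is Lemma \ref{hindsight}. Each term on the left is nonnegative, so each is zero. \qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{infinite}:} Read $m_R$ and $M$ as suprema, and let $\bar v\ge0$ be an upper bound on the prizes, hence on all capped values. All unvisited firms have the same constant index $\sigma_1$, so every menu has a highest index. Since $c_1>0$, equation \eqref{index} gives $\Pr(m_1>\sigma_1)>0$. By independence, almost surely some firm $i$ has $\kappa_i=\sigma_1$, and so $m_R=\max\{\sigma_1,0\}$.

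Each $\cD_u$ is finite, so the proof of Lemma \ref{fair} still applies. By monotone convergence, every policy's expected total cost equals its expected total charge. The proof of Lemma \ref{hindsight} applies to any finite sequence of moves. In particular, at every step of an index policy, the charges accumulated so far equal $M-m_R\le\bar v$. Its expected total cost is therefore at most $\bar v$.

Costs take finitely many positive values, so every policy with finite expected cost stops almost surely. Such a policy satisfies \eqref{main}, with equality if it is an index policy. Any other policy has expected payoff $-\infty$, because prizes are bounded. \qed

\end{document}
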